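\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\bR{{\mathbb R}}
\def\dd{{\mathrm d}}
\def\PAdS{\mathrm{PAdS}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\Mo{\mathring{M}}
\def\hg{\hat g}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffraction and Hadamard states in asymptotically AdS spacetimes]{On diffraction and the wavefront set of Hadamard states in asymptotically anti-de Sitter spacetimes}
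\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularities of a real, massive scalar field on an arbitrary globally hyperbolic, asymptotically anti-de Sitter spacetime. All masses down to and including the Breitenlohner-Freedman bound are allowed, with Dirichlet or Robin boundary conditions. We prove that singularities do not creep along the conformal boundary at diffractive points. This extends the propagation theorem of Melrose, Sj\"ostrand and Taylor to these spacetimes and settles a question left open by Pham and by Gannot and Wrochna. As a consequence, the wavefront set of every Hadamard two-point function is contained in the future directed part of the Melrose-Sj\"ostrand relation. The two sets coincide whenever light rays do not branch, in particular for Einstein metrics and for analytic conformal compactifications.
\end{abstract}

\maketitle

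\section{Introduction}

In the algebraic approach to quantum field theory, physical states are selected by the singularities of their two-point function. On a globally hyperbolic spacetime without boundary, Radzikowski showed that the Hadamard condition amounts to a formula for the wavefront set in terms of null geodesics \cite{Rad1,Rad2}. If the spacetime has a timelike conformal boundary, as anti-de Sitter (AdS) spacetime does, one must also know what happens to a singularity which reaches infinity.

For the Poincar\'e patch $\PAdS_{d+1}$ this problem was addressed by Dappiaggi and Ferreira \cite{DF}, building on \cite{DF16}. Their main theorem states that the two-point function of the ground state obeys
\begin{equation}\label{eq:intro}
WF(\omega_2)=\{(x,k;x',-k')\;:\;(x,k)\sim(x',k'),\ k\triangleright0\},
\end{equation}
where $\sim$ means that the two covectors are joined by a light ray, possibly reflected at the boundary, and $k\triangleright0$ means that $k$ is null and future directed. Their argument rests on explicit formulae. It leaves out the boundary conditions with bound states, as well as the value $\nu=0$ of the mass parameter, which saturates the Breitenlohner-Freedman bound.

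On general asymptotically AdS spacetimes, propagation of singularities was proven for $\nu>0$ by Vasy \cite{Vasy} with Dirichlet conditions and by Gannot and Wrochna \cite{GW} with Robin conditions. Dappiaggi and Marta treated pseudodifferential boundary conditions \cite{DM1}. These theorems led to the construction of Hadamard states and to upper bounds on their wavefront set \cite{Wro,GW,DM2}. The rays which they allow, however, are the generalized broken bicharacteristics of the analytic theory. Such a curve may touch the boundary tangentially at a diffractive point, creep along it, and leave it again inside the geometric shadow. For boundary value problems with smooth coefficients, $C^\infty$ singularities do not behave in this way, by the theorems of Melrose \cite{Mel}, Taylor \cite{Tay} and Melrose and Sj\"ostrand \cite{MS}. At a conformal boundary, to our knowledge, creeping has been excluded only in a translation invariant Dirichlet model, by Pham \cite{Pham}, and in the special case in which a conformal rescaling makes the coefficients smooth. The problem with variable coefficients is listed as open in the introduction of \cite{Pham}, and the authors of \cite{GW} point out that their theorem is probably not optimal for this reason.

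Ordinary timelike boundaries have been considered recently as well. Costeri, Dappiaggi and Ju\'arez-Aubry determined the wavefront set of the Robin propagator, assuming that there are neither grazing rays nor accumulating reflections \cite{CDJ}. Contini and Strohmaier constructed Dirichlet Hadamard states without such assumptions \cite{CS}.

In this paper we solve the diffraction problem for every asymptotically AdS metric, every $\nu\geq0$ and every Dirichlet or Robin condition, including the logarithmic ones at $\nu=0$. Theorem~\ref{th:prop} shows that singularities travel along the rays of Melrose and Sj\"ostrand. With $\sim$ defined by these rays, Theorem~\ref{th:WF} gives the inclusion $\subseteq$ in \eqref{eq:intro} for all Hadamard states on all globally hyperbolic, asymptotically AdS spacetimes. It also shows that at least one complete ray through each null covector is singular. Hence \eqref{eq:intro} holds as an equality unless rays branch, which requires a contact of infinite order with the boundary. No symmetry, evenness or convexity is assumed, and the Cauchy surfaces need not be compact. Einstein metrics have no diffractive points, so for them the gain over \cite{GW} lies in the endpoint $\nu=0$ and in the reverse inclusion.

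We use the twisted derivatives of Warnick \cite{War} and, as in \cite{Vasy,GW}, commutator estimates for quadratic forms. The new ingredient is the commutant. Let $z$ be the distance from the boundary, $\xi$ the normal momentum and $h$ the wavelength. Near a diffractive point $\sigma=z\xi$ increases along the flow at a rate comparable to $\xi^2+z$. This rate vanishes on a creeping ray, but its quantization is bounded below by a multiple of $h^{2/3}$. We exploit the gap with a regularization of $\sigma^{1/5}$ whose slope at the origin is $h^{-2/3}$. Since $\sigma$ generates dilations, under which $z^{-2}$ scales like $\partial_z^2$, the sign of the inverse square potential plays no role. Monotone functions of the generator of dilations are a familiar tool in scattering theory, see \cite{Mou,Sof}.

The paper is organized as follows. Section~\ref{sec:geo} describes the spacetimes and their light rays. Section~\ref{sec:KG} introduces the field equation and the boundary conditions. The main results are in Section~\ref{sec:AQFT}: we construct the causal propagator in subsection~\ref{sec:G}, prove the boundary estimates in subsection~\ref{sec:est}, deduce the propagation theorem in subsection~\ref{sec:prop} and apply it to Hadamard states in subsection~\ref{sec:had}. The conclusions state what remains open.

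\section{Asymptotically anti-de Sitter spacetimes and their light rays}\label{sec:geo}

Let $M$ be a $(d+1)$-dimensional manifold with boundary, $d\geq2$, with interior $\Mo$, and let $\Omega$ be a boundary defining function. A Lorentzian metric $g$ on $\Mo$, of signature $(-,+,\dots,+)$, is \textbf{asymptotically AdS} if $\hg\doteq\Omega^2g$ extends to a smooth Lorentzian metric on $M$ with $\hg^{-1}(\dd\Omega,\dd\Omega)=1$ on $\partial M$. We assume throughout that $(M,\hg)$ is a globally hyperbolic spacetime with timelike boundary. By \cite[Th.~1.1]{AFS}, we can then choose $\Omega$ so that
\begin{equation}\label{eq:split}
M=\bR\times\Sigma,\qquad \hg=-\dd t^2+g_t,
\end{equation}
where the level sets of $t$ are Cauchy surfaces with boundary. The sets $J^\pm$ refer to locally Lipschitz causal curves in $(M,\hg)$.

Near $\partial M$ we use Gaussian normal coordinates $(z,y)$, in which
\[
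\hg=\dd z^2+\hg_{ab}(z,y)\,\dd y^a\dd y^b,\qquad\Omega=z+O(z^2).
\]
Note that $\partial_t$ is tangent to $\partial M$ and that $\partial_zt=0$ there. The squared length of $k=\xi\,\dd z+\eta\cdot\dd y$ is $\xi^2-r$, where $r(z,y,\eta)\doteq-\hg^{ab}\eta_a\eta_b$. Hamilton's equations read
\begin{equation}\label{eq:ham}
\dot z=2\xi,\qquad\dot\xi=\partial_zr,\qquad(\dot y,\dot\eta)=-H_r,\qquad H_r\doteq\partial_\eta r\cdot\partial_y-\partial_yr\cdot\partial_\eta .
\end{equation}

Our phase space is the b-cotangent bundle. It agrees with $T^*\Mo$ over the interior and has coordinates $(z,y,\sigma,\eta)$, $z\geq0$, near the boundary, where $\sigma=z\xi$. Let $\cN$ consist of the nonzero null covectors over $\Mo$ and of the points with $z=\sigma=0$, $\eta\neq0$, $r\geq0$. The boundary part of $\cN$ splits into
\[
\cH=\{r>0\},\qquad\cG_d=\{r=0,\ \partial_zr>0\},\qquad\cG_0=\{r=0,\ \partial_zr\leq0\}.
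\]
The points of $\cH$ are called hyperbolic, those of $\cG_d\cup\cG_0$ glancing, and those of $\cG_d$ \textbf{diffractive}. On the open subset $\cN\setminus\cG_0$ of $\cN$ there is a continuous local flow, the \textbf{broken flow}. It follows Hamilton's equations, reverses the sign of $\xi$ at $\cH$, and passes through $\cG_d$ undeflected. At $\cG_d$ one has $\ddot z>0$, so that the orbit leaves the boundary at once.

\begin{definition}\label{def:ray}
A \textbf{ray} is a continuous curve $s\mapsto\gamma(s)\in\cN$ such that
\begin{itemize}
\item[(i)] $\gamma$ is an orbit of the broken flow near every $s$ with $\gamma(s)\notin\cG_0$;
\item[(ii)] in boundary charts, $(y,\eta)$ is $C^1$ along $\gamma$, with derivative $-H_r$.
\end{itemize}
A ray is \textbf{complete} if $t$ takes all real values on it. For nonzero covectors over $\Mo$ we write $(x,k)\sim(x',k')$ if they lie on a common ray, and we set
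\[
\cC\doteq\{(x,k;x',-k'):(x,k)\sim(x',k')\}.
\]
We say that \textbf{rays do not branch} if any two rays with the same initial point over $\Mo$ agree wherever both are defined.
\end{definition}

Along a ray, $\dot z^2=4r$ and $\dot\sigma=2r+z\partial_zr$ where $z>0$, while $z=\sigma=0$ elsewhere. Hence rays are uniformly Lipschitz in compact subsets of $\cN$. A locally uniform limit of rays is a ray, by continuity of the broken flow. Moreover, rays project to causal curves with $\dot t=-2k(\partial_t)\neq0$. We write $k\triangleright0$ for the points of $\cN$ at which $k(\partial_t)<0$, a property which is constant along rays.

Over a compact subset of $M$, $|\dot t|$ is comparable to $|k|$, which in boundary charts is comparable to $|\eta|$. As $\dot\eta=O(|\eta|^2)$, and similarly in the interior, $|k|$ changes at most exponentially in $t$. By global hyperbolicity, the rays issuing from a compact subset of $\cN$ therefore remain in a compact subset of $\cN$ as long as $t$ is bounded. The Arzel\`a-Ascoli theorem now has two consequences. First, $\cC$ is closed in $T^*(\Mo\times\Mo)\setminus\{0\}$. Second, complete rays through points $\rho_n\to\rho\in\cN$ have a subsequence converging to a complete ray through $\rho$.

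\begin{remark}\label{rem:MS}
Rays are the generalized bicharacteristics of Melrose and Sj\"ostrand, \cite[Def.~24.3.7]{Hor}. The only further requirement in that definition is that $z$ and $\xi$ have vanishing derivative at the points of $\cG_0$. To check it, note that $|\xi|=\sqrt r$ and that $\dot r=\dot z\,\partial_zr$ almost everywhere, whence $|\frac{\dd}{\dd s}\sqrt r|\leq|\partial_zr|$. This settles the points where $\partial_zr=0$. Near a point where $\partial_zr<0$, the function $r_0=r(0,y,\eta)$ obeys $r_0\geq r+cz$ with $c>0$, and $\dot r_0=O(z)$. It then vanishes identically by Gronwall's lemma.
\end{remark}

\begin{remark}\label{rem:branch}
Rays do not branch in each of the following cases:
\begin{itemize}
\item[(a)] no null geodesic of $\hg$ has a contact of infinite order with $\partial M$;
\item[(b)] $M$ and a metric in the conformal class of $\hg$ are real analytic;
\item[(c)] $\partial_zr=0$ at all glancing points.
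\end{itemize}
The first two are classical results, see \cite{MS} and \cite[\S24.3]{Hor}. In case (c), $|\partial_zr|\leq C(z+r)$ on $\cN$ near a glancing point. Gronwall's lemma applied to $z+\sqrt r$ shows that rays from the interior never reach such a point. Condition (c) says that $\partial M$ is totally geodesic for null geodesics. It holds if $g$ is Einstein, see \cite[\S1]{GW}.
\end{remark}

\section{Massive scalar field in asymptotically AdS spacetimes}\label{sec:KG}

\subsection{Klein-Gordon equation}

Consider the equation $(\Box_g-m_0^2)\phi=0$, where $m_0^2=\nu^2-\frac{d^2}4$ and $\nu\geq0$. The rescaled field $\Phi=\Omega^{\frac{1-d}2}\phi$ solves $P\Phi=0$, where
\[
P\doteq\Box_{\hg}-V,\qquad V=m_0^2\,\Omega^{-2}+\Omega^{\frac{d-1}2}\Box_{\hg}\Omega^{\frac{1-d}2}.
\]
Near the boundary,
\begin{equation}\label{eq:V}
V=\frac{\nu^2-\frac14}{z^2}+\frac{V_1(y)}z+V_0(z,y),
\end{equation}
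with $V_0$ and $V_1$ smooth up to $z=0$. From now on $V$ may be any real function, smooth in $\Mo$, of the form \eqref{eq:V}. Integrals over $M$ refer to the volume of $\hg$. Compact sets are allowed to meet $\partial M$, and the subscript $\mathrm c$ denotes compact support.

\subsection{Boundary conditions}

By the Frobenius method, the ordinary differential equation $\partial_z^2F=(V-V_0)F$ has a solution $F_+=z^{\frac12+\nu}(1+ze_+)$ and, for $\nu<1$, a second solution
\[
F_-=\begin{cases}
z^{\frac12-\nu}(1+ze_-),&\nu\in(0,1)\setminus\{\frac12\},\\
1+z^2e_-+V_1F_+\log z,&\nu=\frac12,\\
-F_+\log z+z^{\frac32}e_-,&\nu=0,
\end{cases}
\]
where $e_\pm(z,y)$ are real and smooth up to $z=0$.

\begin{definition}\label{def:bc}
A \textbf{boundary condition} is one of the following choices of a function $F$, to which we attach a weight $\varpi(z)$:
\begin{itemize}
\item[(D)] $\nu\geq0$, $F=F_+$, and $\varpi=z$;
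\item[(R)] $0<\nu<1$, $F=F_-+\beta F_+$, and $\varpi=z^p$ with $\nu<p<\min(1,2\nu)$;
\item[(R$_0$)] $\nu=0$, $F=F_-+\beta F_+$, and $\varpi=(\log z)^{-2}$.
\end{itemize}
Here $\beta\in C^\infty(\partial M;\bR)$ is arbitrary. We call (D) the Dirichlet condition and the other two Robin conditions.
\end{definition}

Close to the boundary $F$ is positive, and we put
\[
\kappa\doteq\frac{z\,\partial_zF}F,\qquad Q\doteq\partial_z-\frac\kappa z=F\partial_zF^{-1}.
\]
The expansions above give, locally uniformly in $y$,
\begin{equation}\label{eq:kappa}
\kappa=O(1),\qquad(z\partial_z)^n\partial_y^l\kappa=O(\varpi)\quad\text{if }n+|l|\geq1 .
\end{equation}
The mass and the boundary condition enter our estimates only through \eqref{eq:kappa} and the following Hardy inequalities.

\begin{lemma}\label{lem:hardy}
Let $w$ be a function of $z>0$ which vanishes for $z\geq\delta$, with $\delta$ small and $Qw\in L^2(\dd z)$. Then, locally uniformly in $y$,
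\[
\|w\|\leq C\delta\|Qw\|,\qquad\|\varpi z^{-1}w\|\leq c_\delta\|Qw\|,\qquad\text{where }\lim_{\delta\to0}c_\delta=0 .
\]
\end{lemma}

\begin{proof}
From $w=-F\int_z^\delta F^{-1}Qw$ we obtain $|w(z)|^2\leq K(z)\|Qw\|^2$, with $K=F^2\int_z^\delta F^{-2}$. In the three cases of Definition~\ref{def:bc}, $K$ is bounded by a multiple of
\[
z\log\frac\delta z,\qquad z^{1-2\nu}\delta^{2\nu},\qquad z\,\frac{\log z}{\log\delta}\,\log\frac\delta z,
\]
respectively. In all cases $\int_0^\delta K=O(\delta^2)$. The integral $\int_0^\delta\varpi^2z^{-2}K$ is $O(\delta^2)$, $O(\delta^{2p})$ and $O(|\log\delta|^{-2})$, respectively.
\end{proof}

Write the volume density near the boundary as $J^2\,\dd z\,\dd\mathrm{vol}_{\partial M}$. Choose a smooth, real one-form $\Gamma$ on $\Mo$ which equals $\partial_z\log(F/J)\,\dd z$ near $\partial M$, and set $D\Phi\doteq\dd\Phi-\Gamma\Phi$. Then $-P=D^*D+W$ for a function $W$ which is smooth on all of $M$, because near the boundary $W=V_0+J^{-1}\partial_z^2J$. We denote by $H^1_{\rm loc}$ the space of $\Phi\in L^2_{\rm loc}(M)$ with $D\Phi\in L^2_{\rm loc}(M)$.

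\begin{definition}\label{def:weak}
For $\Phi\in H^1_{\rm loc}$ and $f\in L^2_{\rm loc}(M)$ we write $P\Phi=f$ if
\begin{equation}\label{eq:weak}
\int_M\big[\hg^{-1}(D\Phi,Dv)+W\Phi v\big]=-\int_Mfv\qquad\forall v\in H^1_{\rm c}.
\end{equation}
\end{definition}

\begin{remark}
As in \cite{War,GW}, the boundary condition is part of the weak formulation. Testing \eqref{eq:weak} with $F/J$ times a smooth function shows that the Wronskian of $J\Phi$ and $F$ tends to zero weakly as $z\to0$. In $\PAdS_{d+1}$ one has $J=1$ and $V_0=V_1=0$. There, the Dirichlet condition and the Robin conditions with constant $\beta$ are the $\alpha$-boundary conditions of \cite{DF}.
\end{remark}

If $\chi$ is smooth and $\partial_z\chi=0$ on $\partial M$, then $\nabla\chi$ is tangent to the boundary and $\Gamma(\nabla\chi)$ is locally bounded. Integration by parts gives $P(\chi\Phi)=\chi P\Phi+[P,\chi]\Phi$ in the sense of Definition~\ref{def:weak}, where $[P,\chi]:H^1_{\rm loc}\to L^2_{\rm loc}$. This applies in particular to functions of $t$.

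\section{Algebraic quantum field theory in asymptotically AdS spacetimes}\label{sec:AQFT}

\subsection{Causal propagator}\label{sec:G}

For $\nu>0$, well-posedness goes back to \cite{Vasy,War}. We give the energy argument in a form which also covers $\nu=0$ and non-compact $\Sigma$.

\begin{proposition}\label{prop:green}
There are continuous maps $G^\pm:L^2_{\rm c}(M)\to H^1_{\rm loc}$, each the transpose of the other, with $PG^\pm f=f$ and $\supp G^\pm f\subseteq J^\pm(\supp f)$. A solution of $P\Phi=0$ in $\{t<t_1\}$ which vanishes for $t\ll0$ is zero, and likewise with time reversed.
\end{proposition}

\begin{proof}
{\em 1.} Since $\partial_t$ is tangent to $\partial M$, the function $\partial_t\log z$ is smooth. By \eqref{eq:kappa}, $\Gamma(\partial_t)$ and its time derivatives are locally bounded, and the time derivatives of the spatial part of $\Gamma$ are $O(\varpi/z)$. Let $D_\Sigma$ be the spatial part of $D$ and $\varrho$ the volume density of $g_t$. Then \eqref{eq:weak} is the weak form of
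\begin{equation}\label{eq:evol}
\varrho^{-1}\partial_t(\varrho\,\partial_t\Phi)+D_\Sigma^*D_\Sigma\Phi+W_1\Phi=-f,
\end{equation}
with $W_1$ and $\partial_tW_1$ locally bounded. Along a curve $z\mapsto(z,y(z))$ in a slice, $\kappa(z,y(z))=\kappa(z,y(0))+O(z)$. Hence Lemma~\ref{lem:hardy} yields, on each slice and for $v$ supported in a fixed compact set near the boundary,
\begin{equation}\label{eq:slice}
\|\varpi z^{-1}v\|\leq C(\|D_\Sigma v\|+\|v\|).
\end{equation}
Locally, the spatial quadratic form in \eqref{eq:evol} therefore has a domain independent of $t$, on which it is continuously differentiable in $t$.

\smallskip\noindent{\em 2.} Let $\Phi$ have compact support, and let $\varphi$ be smooth with $\partial_t\varphi>|\dd_\Sigma\varphi|_{g_t}$ there. Pair \eqref{eq:evol} with $e^{-2\lambda\varphi}\partial_t\bar\Phi$ and take the real part. This is justified by mollifying in $t$, by Friedrichs' lemma. Write $\|\cdot\|_\lambda=\|e^{-\lambda\varphi}\cdot\|$. The terms in which the exponential is differentiated are bounded below by $c\lambda(\|\partial_t\Phi\|_\lambda^2+\|D_\Sigma\Phi\|_\lambda^2)$. By \eqref{eq:slice}, the others are at most
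\[
C\big(\|\partial_t\Phi\|_\lambda^2+\|D_\Sigma\Phi\|_\lambda^2+\lambda^2\|\Phi\|_\lambda^2\big)+\|f\|_\lambda\|\partial_t\Phi\|_\lambda .
\]
Integration by parts in $t$ gives $\lambda\|\Phi\|_\lambda\leq C\|\partial_t\Phi\|_\lambda$ for large $\lambda$. We conclude that $\lambda^2\|\Phi\|_\lambda\leq C\|f\|_\lambda$.

\smallskip\noindent{\em 3.} Now let $\Phi$ be any solution. A function $\varphi$ as above, restricted to $\supp\Phi$, has no local minimum outside $\supp f$. Indeed, we could make the minimum strict, apply step 2 to $\chi\Phi$ for a cutoff $\chi$ with $\partial_z\chi=0$ on $\partial M$, and let $\lambda\to\infty$. This would show that $\Phi$ vanishes near the minimum point.

Given $(t_0,\mathbf x_0)\in\supp\Phi\setminus\supp f$, use coordinates on $\Sigma$ which are orthonormal at this point. For small $\delta>0$ and sufficiently small $s>0$, minimize $t+(1-\delta)(|\mathbf x-\mathbf x_0|^2+\delta^2s^2)^{1/2}$ over the nearby points of $\supp\Phi$ with $t\geq t_0-s$. The minimum must be attained at time $t_0-s$, at a distance at most $(1+O(\delta))s$ from $\mathbf x_0$. Iterating and letting $s,\delta\to0$, we obtain a past directed causal curve in $\supp\Phi$, which can be continued as long as it does not meet $\supp f$. If $\Phi=0$ for $t\ll0$, it follows that $\supp\Phi\subseteq J^+(\supp f)$. This includes uniqueness.

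\smallskip\noindent{\em 4.} Fix $t_1$ and a relatively compact open set $\Sigma_0\subseteq\Sigma$ which contains the projection of $J^+(\supp f)\cap\{t\leq t_1\}$. As form domain take the closure of the functions of finite energy with compact support in $\Sigma_0$. Lions' theorem \cite[Ch.~3, Th.~8.1]{LM} solves second order evolution equations governed by a $C^1$ family of symmetric, semibounded, closed forms with fixed domain. By step 1 it applies to $\varrho^{1/2}\Phi$, and it gives a retarded solution of finite energy which depends continuously on $f$. Steps 2 and 3 hold for this truncated problem, since smooth multipliers and mollification in $t$ preserve the form domain. Hence, for $t<t_1$, the solution is supported in $J^+(\supp f)$ and solves the original problem. Letting $t_1\to\infty$ defines $G^+$, and time reversal defines $G^-$.

Finally, the supports of $G^-f$ and $G^+f'$ have compact intersection. The symmetry of \eqref{eq:weak} then gives $\int fG^+f'=\int f'G^-f$.
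\end{proof}

The \textbf{causal propagator} is $G\doteq G^+-G^-$. We write $G(f,f')=\int fGf'$, and $WF(G)$ refers to the restriction of this antisymmetric kernel to $\Mo\times\Mo$. Every interior point has a causally convex, globally hyperbolic neighbourhood in $\Mo$. By uniqueness, $G$ agrees there with the usual causal propagator, whose wavefront set is the null geodesic relation \cite[Th.~6.5.3]{DH}. In particular,
\begin{equation}\label{eq:diag}
(x,k;x,-k)\in WF(G)\qquad\text{for all }(x,k)\in\cN\text{ with }x\in\Mo .
\end{equation}

\subsection{Microlocal estimates at the boundary}\label{sec:est}

To control kernels we need estimates which are uniform over families of solutions. Let $P\Phi_h=f_h$, $0<h\leq1$, where the $f_h$ are supported in a fixed compact subset of $\Mo$. We assume that the family is \textbf{tempered}: the local $H^1$ norms of $\Phi_h$ and the $L^2$ norm of $f_h$ are bounded by powers of $h^{-1}$. A single solution is a special case. We mostly drop the index $h$.

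We work in a small boundary chart in which $f=0$, and we put
\[
u=|\det\hg|^{1/4}\Phi,\qquad T=-ihQ,\qquad Z=h\varpi/z .
\]
Norms and inner products refer to $L^2(\dd z\,\dd y)$. By Lemma~\ref{lem:hardy}, the local norms of $u$, $Tu$ and $Zu$ are polynomially bounded. For compactly supported $v$ of finite energy with $\partial_y^2v\in L^2$, equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:local}
\langle Tu,Tv\rangle=\langle u,Rv\rangle,\qquad R=h^2\partial_a\hg^{ab}\partial_b+h^2W_0,
\end{equation}
where $W_0$ is real and smooth. The operator $R$ is symmetric and has semiclassical principal symbol $r$.

\subsubsection{The calculus}
For $j\in\{0,1\}$ set
\[
\varepsilon=h^{5/6},\qquad\theta=h/\varepsilon=h^{1/6},\qquad m(\sigma)=(\sigma^2+\varepsilon^2)^{-j/5}.
\]
On bounded sets, $c\leq m\leq h^{-1/3}$. A weight $\mu$ is a product of real powers of $h$, $m$, $z$ and $\varpi$. The class $S(\mu)$ consists of the functions $a(z,y,\sigma,\eta;h)$ which are smooth for $z>0$, are supported in an $h$-independent compact subset of the chart, and remain $O(\mu)$ under repeated application of $z\partial_z$, $\partial_y$, $\varepsilon\partial_\sigma$ and $\partial_\eta$. The support may reach $z=0$.

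With $\tau=\log z$, the map $u\mapsto z^{1/2}u$ is unitary onto $L^2(\dd\tau\,\dd y)$. Let $\Op(a)$ be the semiclassical Weyl quantization in $(\tau,y)$, with its kernel multiplied by a fixed, real, even cutoff in $(\tau-\tau',y-y')$ which has small support and equals $1$ near the origin. Real symbols give symmetric operators, and $\sigma$ corresponds to
\begin{equation}\label{eq:sigma}
\hat\sigma=-ih\big(z\partial_z+\tfrac12\big)=zT-ih\big(\kappa+\tfrac12\big).
\end{equation}
The class $\Psi(\mu)$ consists of the sums of an operator $\Op(a)$, $a\in S(\mu)$, and of a residual operator. The kernel of the latter is supported near the diagonal and is $O(h^\infty\mu|_{\sigma=0})$ with all its derivatives in $(\tau,y,\tau',y')$. The principal symbol is $a$ modulo $S(\theta\mu)$.

On unit intervals in $\tau$, both $z$ and $\varpi$ are comparable to constants. After the substitution $\sigma=\varepsilon\sigma'$, we are dealing on each such interval with the ordinary semiclassical calculus, with Planck constant $\theta$ in $\tau$ and $h$ in $y$. Since kernels couple only neighbouring intervals, the following standard rules apply, see \cite[Ch.~4 and 13]{Zw} and \cite[\S\S18.5--18.6]{Hor}.
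\begin{itemize}
\item $\Psi(\mu)\Psi(\mu')\subseteq\Psi(\mu\mu')$, with the usual asymptotic expansion. Each pair of derivatives in $(\tau,\sigma)$ gains $\theta$, and each pair in $(y,\eta)$ gains $h$. The same holds for composition with $R$ and with powers of $z$ and $\varpi$.
\item For $a\in S(1)$, $\|\Op(a)\|\leq\sup|a|+o(1)$, and $\Op(a)\geq-o(1)$ if $a\geq0$.
\item An operator whose symbol obeys $|a|\geq c\mu$ on an open set has a microlocal parametrix there.
\end{itemize}

For $\mu=1$ or $\mu=m$, we write $v=O_\mu(h^N)$ on an open set $\cV$ of the phase space if $\|Av\|=O(h^N)$ for all $A\in\Psi(\mu)$ with symbol supported in a fixed compact subset of $\cV$. By the last rule, it suffices to check this for one operator elliptic at each point of $\cV$. By the same rule, if $v=O_\mu(h^N)$ and $v'=O_{\mu'}(h^N)$ on $\cV$, then
\begin{equation}\label{eq:pair}
\langle Av,v'\rangle=O(\theta h^{2N})\quad\text{for all }A\in\Psi(\theta\mu\mu')\text{ with symbol compactly supported in }\cV.
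\end{equation}
Our inductive hypothesis, for $N\in\bR$, is
\begin{equation}\tag{H$_N$}
u=O_1(h^N),\qquad Tu,\ z^{1/2}u,\ Zu=O_m(h^N)\qquad\text{on }\cV .
\end{equation}
It holds for some $N$ because the family is tempered.

\begin{definition}
A point outside the zero section does not belong to $WF_b(\Phi)$ if it has a neighbourhood on which (H$_N$) holds for all $N$.
\end{definition}

This only says that $u$, $Tu$ and $Zu$ are microlocally $O(h^\infty)$. It can be tested with $h$-independent symbols, so it depends neither on $j$ nor on the coordinates $y$. Over $\Mo$ it gives the usual semiclassical wavefront set without the zero section, which is also our definition away from the boundary charts. For a single solution this is the ordinary wavefront set.

\begin{lemma}\label{lem:comm}
Let $a\in S(m)$ satisfy $\partial_\sigma a,\partial_\eta a\in S(\mu_1)$ and $\partial_za\in S(\mu_0)$, where $\mu_0,\mu_1$ are products of powers of $h$ and $m$. Then, for $A=\Op(a)$,
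\[
\tfrac ih[T,A]=A_1T+A_0+A_2Z,
\]
where $A_1,A_2\in\Psi(\mu_1)$ and $A_0\in\Psi(\mu_0)$. The principal symbols of $A_1$, $A_0$ and $A_2$ are $\partial_\sigma a$, $\partial_za$ and $i\{\kappa,a\}/\varpi$, with $\{\kappa,a\}=-z\partial_z\kappa\,\partial_\sigma a-\partial_y\kappa\cdot\partial_\eta a$. In particular $Au$ is an admissible test function in \eqref{eq:local}.
\end{lemma}

\begin{proof}
As $T=z^{-1}(-ihz\partial_z+ih\kappa)$, we have, on distributions in $z>0$,
\[
\tfrac ih[T,A]=\tfrac ih(z^{-1}Az-A)\,T+z^{-1}\Op(z\partial_za)-z^{-1}[\kappa,A].
\]
The symbol of $z^{-1}Az$ has the expansion $\sum_n(-ih\partial_\sigma)^na/n!$, which gives $A_1$. The second term is $A_0$. By \eqref{eq:kappa}, on each unit interval in $\tau$ the function $\kappa$ differs from a constant by a function which is $O(\varpi)$ with all its derivatives. Hence $[\kappa,A]\in\Psi(h\varpi\mu_1)$, including the residual term, with principal symbol $-ih\{\kappa,a\}$. This gives $A_2$.
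\end{proof}

\begin{lemma}\label{lem:energy}
Assume {\rm(H$_N$)}. Let $b\in S(m)$ be real and supported in a compact subset of $\cV$, with $\partial_zb\in S(m)$. Put $B=\Op(b)$ and $w=Bu$. Then
\begin{gather}
\|Tw-BTu\|+\|z^{1/2}w-Bz^{1/2}u\|+\|Zw-BZu\|=O(\theta h^N),\label{eq:swap}\\
\|Tw\|^2=\langle Rw,w\rangle+O(\theta h^{2N}).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:comm}, with $\mu_1=m/\varepsilon$ and $\mu_0=m$, gives
\[
[T,B]=B_1T+B_0+B_2Z,\qquad B_1,B_2\in\Psi(\theta m),\quad B_0\in\Psi(hm)\subseteq\Psi(\theta).
\]
Conjugation by $z^{1/2}$ or by $Z$ changes $B$ by an element of $\Psi(\theta m)$. This proves \eqref{eq:swap}. In particular $Tw$ and $Zw$ are $O(h^N)$, while $w=O(h^{N-1/3})$.

Taking $v=Bw$ in \eqref{eq:local}, we find
\[
\langle BTu,Tw\rangle+\langle Tu,[T,B]w\rangle=\langle w,Rw\rangle+\langle u,[R,B]Bu\rangle .
\]
The first term is $\|Tw\|^2+O(\theta h^{2N})$. The second is $O(\theta h^{2N})$, because $B_1^*Tu$ and $B_2^*Tu$ are $O(\theta h^N)$ and $B_0^*Tu=O(h^{N+1})$. Every $\tau$-derivative of the symbol of $R$ carries a factor $z$, so that $[R,B]B\in\Psi(\theta zm^2)+\Psi(hm^2)$. Since $hm^2\leq\theta$, the last term is $O(\theta h^{2N})$ by \eqref{eq:pair}.
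\end{proof}

\begin{lemma}\label{lem:ell}
Over $\partial M$ one has $WF_b(\Phi)\subseteq\cN$.
\end{lemma}

\begin{proof}
Consider first a point with $z=0$ and $\sigma\neq0$. In the variables $(\tau,y)$, the semiclassical differential operator $z^2(T^*T-R)$ has coefficients which are bounded with all derivatives. Its principal symbol $\sigma^2-z^2r$ is elliptic at the point, and this persists after conjugation by $Z$. Hence $u$ and $Zu$ are microlocally $O(h^\infty)$. So is $Tu$, because $(zT^*)Tu=zRu$ and $zT^*$ has principal symbol $\sigma$.

Near a point with $z=\sigma=0$ and $r<0$, take $j=0$ and choose $\cV$ on which $r\leq-c<0$. Then \eqref{eq:energy} gives $\|Tw\|^2+\|w\|^2=O(\theta h^{2N})$ for every real cutoff $b$ in $\cV$, and Lemma~\ref{lem:hardy} bounds $Zw$ by $Tw$. By \eqref{eq:swap}, (H$_N$) implies (H$_{N+1/12}$) on the same set $\cV$.
\end{proof}

\subsubsection{The diffractive estimate}
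The next lemma is the form of the uncertainty principle which rules out creeping. Put
\[
E(w)\doteq\|Tw\|+\|z^{1/2}w\| .
\]

\begin{lemma}\label{lem:unc}
For $w$ of finite energy, compactly supported in the chart, and for small $h$,
\[
\big\|1_{|\hat\sigma|\leq1}\,(\hat\sigma^2+\varepsilon^2)^{1/5}w\big\|\leq C\,E(w).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_\ell=\chi(z/\ell)$. Both $(1-\chi_\ell)w$ and $\ell(\partial_z\chi_\ell)w$ have norm at most $C\ell^{-1/2}E(w)$. Lemma~\ref{lem:hardy} gives $\|\chi_\ell w\|\leq C(\ell h^{-1}+\ell^{-1/2})E(w)$. With $\ell=h^{2/3}$ we obtain
\begin{equation}\label{eq:gap}
h^{1/3}\|w\|\leq CE(w).
\end{equation}
Now let $h\leq\lambda\leq1$ and $\ell=\lambda^{2/3}$. By \eqref{eq:sigma} and \eqref{eq:gap},
\[
\|\hat\sigma\chi_\ell w\|\leq C\ell\|Tw\|+Ch\|w\|\leq C\lambda^{2/3}E(w),
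\]
and therefore
\[
\|1_{|\hat\sigma|\geq\lambda}w\|\leq\lambda^{-1}\|\hat\sigma\chi_\ell w\|+\|(1-\chi_\ell)w\|\leq C\lambda^{-1/3}E(w).
\]
Finally, $(\sigma^2+\varepsilon^2)^{1/5}\leq h^{1/3}+|\sigma|^{2/5}$. The first summand and the region $|\sigma|\leq2h$ are controlled by \eqref{eq:gap}. The rest is bounded by $CE(w)\sum\lambda^{2/5-1/3}$, where the sum runs over dyadic $\lambda\leq1$ and converges.
\end{proof}

We shall use the functions
\[
\Theta_h(\sigma)=\int_0^\sigma(s^2+\varepsilon^2)^{-2/5}\,\dd s,\qquad\Theta_0(\sigma)=5\,\mathrm{sgn}(\sigma)|\sigma|^{1/5}.
\]
Note that $\Theta_h\to\Theta_0$ uniformly as $h\to0$.

\begin{proposition}\label{prop:key}
Let $\rho_0\in\cN$ lie over $\partial M$ and let $\varphi(z,y,\eta)$ be smooth and real. Assume that either
\begin{itemize}
\item[(i)] $j=1$, $\rho_0\in\cG_d\cup\cH$ and $\dd\varphi(\rho_0)=0$, or
\item[(ii)] $j=0$, $\rho_0\in\cG_0$ and $H_r\varphi(\rho_0)<0$.
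\end{itemize}
Put $\psi=\varphi+j\Theta_0(\sigma)$. If $\psi>\psi(\rho_0)$ at all points of $WF_b(\Phi)\setminus\{\rho_0\}$ close to $\rho_0$, then $\rho_0\notin WF_b(\Phi)$.
\end{proposition}

\begin{proof}
{\em 1. The commutant.} Normalize $\psi(\rho_0)=0$. Let $\cU$ be the coordinate ball of radius $\delta$ around $\rho_0$ in $\{z\geq0\}$. The small number $\delta$ will be fixed independently of $N$. The constants $c,C>0$ below do not depend on $\delta$ or $N$, while the $O(\cdot)$ terms may.

Choose a real $\zeta\in C_0^\infty(\cU)$ equal to $1$ on an open neighbourhood $\cU'$ of $\rho_0$. By compactness there is $c_0>0$ with $\psi>c_0$ on $WF_b(\Phi)\cap(\overline\cU\setminus\cU')$. Set $\cV=\cU\cap\{\psi<c_0\}$, so that $WF_b(\Phi)\cap\cV\subseteq\cU'$. It suffices to prove that, on $\cV$, (H$_N$) implies (H$_{N+1/12}$).

Fix $0<c_1<c_0$. Choose a real $\chi\in C_0^\infty(\bR)$ which vanishes on $[c_1,\infty)$ and is positive on $[\inf_\cU\psi-1,c_1)$. With $\psi_h=\varphi+j\Theta_h$, define
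\[
a=\zeta^2\int_{\psi_h}^\infty\chi(s)^2\,\dd s,\qquad b_0=\zeta\,\chi(\psi_h),\qquad b=mb_0,
\]
and put $A=\Op(a)$, $w_0=\Op(b_0)u$, $w=\Op(b)u$. For small $h$ the three symbols are supported in a fixed compact subset of $\cV$. Since $\partial_\sigma\psi_h=jm^2$ and $\varepsilon m^2\leq1$, the symbols $a$, $b_0$ and their $z$-derivatives lie in $S(1)$, while $\partial_\sigma a\in S(m^2)$. Up to terms in which $\zeta$ is differentiated,
\begin{equation}\label{eq:symbols}
\begin{gathered}
\partial_\sigma a=-jb^2,\qquad\partial_za=-b\,\frac{\partial_z\varphi}m\,b_0,\qquad\frac{i\{\kappa,a\}}\varpi=-e\,b^2,\\
\{r,a\}=jz(\partial_zr)\,b^2-(H_r\varphi)\,b_0^2 .
\end{gathered}
\end{equation}
Here $e=i\{\kappa,\psi_h\}/(\varpi m^2)$ obeys the estimates of $S(1)$, with $|e|\leq C$, by \eqref{eq:kappa}. The omitted terms are supported in a compact set disjoint from $WF_b(\Phi)$, so they contribute $O(h^\infty)$ below.

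\smallskip\noindent{\em 2. The commutator identity.} The imaginary part of \eqref{eq:local} with $v=Au$ is
\[
2\re\big\langle\tfrac ih[T,A]u,Tu\big\rangle=\big\langle\tfrac ih[R,A]u,u\big\rangle .
\]
On the left we use Lemma~\ref{lem:comm} with $\mu_1=m^2$ and $\mu_0=1$. On the right,
\[
\tfrac ih[R,A]-\Op(\{r,a\})\in\Psi(\theta zm^2)+\Psi(\theta).
\]
Next we factorize the operators according to \eqref{eq:symbols}. Each remainder is of one of two kinds. Either it lies in $\Psi(\theta m^2)$ and pairs two of $Tu$, $z^{1/2}u$, $Zu$, or it lies in $\Psi(\theta)$ and pairs $u$ with $u$ or with $Tu$. By \eqref{eq:pair} all of them are $O(\theta h^{2N})$. Using also \eqref{eq:swap}, we arrive at
\begin{multline}\label{eq:main}
j\Big(2\|Tw\|^2+\big\langle\Op(\partial_zr)z^{1/2}w,z^{1/2}w\big\rangle\Big)-\big\langle\Op(H_r\varphi)w_0,w_0\big\rangle\\
=-2\re\big\langle\Op(\partial_z\varphi/m)w_0+\Op(e)Zw,\,Tw\big\rangle+O(\theta h^{2N}).
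\end{multline}
Up to $O(h^\infty)$, only the values of the four symbols near $\supp\zeta$ matter, and we regard them as cut off to $\cU$. Since $w$ vanishes for $z\geq2\delta$, Lemma~\ref{lem:hardy} gives
\begin{equation}\label{eq:Z}
\|Zw\|\leq c_{2\delta}\|Tw\| .
\end{equation}
We claim that
\begin{equation}\label{eq:goal}
E(w)^2+\|w_0\|^2=O(\theta h^{2N}).
\end{equation}

\smallskip\noindent{\em 3. Case (i).} Let $I$ be the expression multiplied by $j$ in \eqref{eq:main}. If $\rho_0\in\cG_d$, then $\partial_zr\geq c$ on $\cU$, and so
\begin{equation}\label{eq:coercive}
I\geq cE(w)^2-O(\theta h^{2N}).
\end{equation}
If $\rho_0\in\cH$, then $r\geq c$ on $\cU$, and \eqref{eq:energy} gives
\[
\|z^{1/2}w\|^2\leq2\delta\|w\|^2\leq C\delta\|Tw\|^2+O(\theta h^{2N}).
\]
Thus \eqref{eq:coercive} holds in this case too, for small $\delta$.

Let $\tilde\chi\in C_0^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. The operators $\Op(b_0)$ and $(\tilde\chi/m)(\hat\sigma)\Op(b)$ differ by an element of $\Psi(\theta)$ with symbol supported in $\cV$, up to $O(h^\infty)$ in norm. Lemma~\ref{lem:unc} therefore yields
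\begin{equation}\label{eq:w0}
\|w_0\|\leq CE(w)+O(\theta h^N).
\end{equation}
On $\cU$ we have $|\dd\varphi|\leq C\delta$. By \eqref{eq:Z} and \eqref{eq:w0}, all terms of \eqref{eq:main} other than $I$ are bounded by $C(\delta+c_{2\delta})E(w)^2+O(\theta h^{2N})$. For small $\delta$ they are absorbed by \eqref{eq:coercive}. Together with \eqref{eq:w0}, this proves \eqref{eq:goal}.

\smallskip\noindent{\em 4. Case (ii).} Now $w=w_0$ and $-H_r\varphi\geq c$ on $\cU$. From \eqref{eq:main} and \eqref{eq:Z},
\[
c\|w\|^2\leq C(\|w\|+\|Tw\|)\|Tw\|+O(\theta h^{2N}).
\]
Since $|r|\leq C\delta$ on $\cU$, \eqref{eq:energy} gives $\|Tw\|^2\leq C\delta\|w\|^2+O(\theta h^{2N})$. For small $\delta$ the two inequalities imply \eqref{eq:goal}.

\smallskip\noindent{\em 5. The induction.} By \eqref{eq:goal}, \eqref{eq:Z} and \eqref{eq:swap}, the functions $\Op(b_0)u$, $\Op(b)Tu$, $\Op(b)z^{1/2}u$ and $\Op(b)Zu$ are $O(h^{N+1/12})$. At each point of $\cU'\cap\{\psi<c_1\}$, $b_0$ is elliptic in $S(1)$ and $b$ is elliptic in $S(m)$. The number $c_1<c_0$ was arbitrary, and $\cV\setminus\cU'$ does not meet $WF_b(\Phi)$. Hence (H$_{N+1/12}$) holds on all of $\cV$.
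\end{proof}

\subsection{Propagation of singularities}\label{sec:prop}

We pass from Proposition~\ref{prop:key} to rays by a polygonal approximation, in the spirit of \cite{MS} and of Bony's criterion for the invariance of a closed set \cite{Bony}. Below, $WF(f)$ is the semiclassical wavefront set of the family $f_h$.

\begin{theorem}[Propagation along Melrose-Sj\"ostrand rays]\label{th:prop}
Let $\nu\geq0$ and fix a boundary condition as in Definition~\ref{def:bc}. Let $\Phi$ be a tempered family with $P\Phi=f$, where $f$ is supported in a fixed compact subset of $\Mo$. Then $WF_b(\Phi)\setminus WF(f)\subseteq\cN$. From each point of this set, and in each time direction, there issues a ray contained in $WF_b(\Phi)$ which either ends on $WF(f)$ or has $t$ unbounded.

In particular, if $f=0$, then $WF_b(\Phi)$ is a union of complete rays.
\end{theorem}

\begin{proof}
Write $S=WF_b(\Phi)$. Over $\Mo$ and away from $WF(f)$, the set $S$ is contained in $\cN$ and is invariant under the Hamiltonian flow, by the standard elliptic and propagation estimates \cite[App.~E]{DZ}. Lemma~\ref{lem:ell} completes the first claim. Complex conjugation reverses both the covectors and the parameter of rays. Hence it suffices to construct rays in the direction of decreasing $s$.

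\smallskip\noindent{\em 1. Hyperbolic and diffractive points.} Let $\rho_0=(0,y_0,0,\eta_0)\in S\cap(\cH\cup\cG_d)$. Apply Proposition~\ref{prop:key}(i) with $\varphi=z^2+|y-y_0|^2+|\eta-\eta_0|^2$. If $\sigma\geq0$ held on $S$ near $\rho_0$, we would conclude that $\rho_0\notin S$. Hence there are $\rho_n\in S$ with $\rho_n\to\rho_0$ and $\sigma_n<0$. They satisfy $z_n>0$ and $\xi_n=-\sqrt{r(\rho_n)}<0$.

Along the backward solutions of \eqref{eq:ham} from $\rho_n$, $\xi$ stays negative on an interval of $s$ independent of $n$. In the hyperbolic case this holds by continuity, and in the diffractive case because $\dot\xi=\partial_zr>0$. These curves therefore remain over $\Mo$ and lie in $S$. Their limit is the backward orbit of the broken flow from $\rho_0$. Since $S$ is closed, we have shown that $S\setminus\cG_0$ is locally invariant under the backward broken flow, away from $WF(f)$.

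\smallskip\noindent{\em 2. The remaining glancing points.} Let $\rho_0\in S\cap\cG_0$ and let $X=-H_r(\rho_0)$, a nonzero vector in the variables $(y,\eta)$. We claim that, for each $\delta\in(0,1)$ and all sufficiently small $s>0$,
\begin{equation}\label{eq:tangent}
\mathrm{dist}(\rho_0-sX,\,S)\leq4\delta s .
\end{equation}
Write $(y-y_0,\eta-\eta_0)=\lambda X+v$ with $v\perp X$, and let
\[
\varphi=\delta\lambda+(z^2+|v|^2+\delta^2s^2)^{1/2}.
\]
On a neighbourhood of $\rho_0$ in $\cN$ which does not depend on $s$, we have $\pm2\sqrt r\,\partial_z\varphi-H_r\varphi\geq\delta/2$. In this neighbourhood $\varphi|_S$ has no local minimum. Outside $\cG_0$ this follows from step 1. At a point of $\cG_0$, we add to $\varphi$ the squared distance in $(z,y,\eta)$ from that point and apply Proposition~\ref{prop:key}(ii).

Consider the points of $S$ near $\rho_0$ with $\lambda\geq-s$ and $\varphi\leq\varphi(\rho_0)=\delta s$. They obey
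\[
-s\leq\lambda\leq0,\qquad(z^2+|v|^2)^{1/2}\leq2\delta s,\qquad|\sigma|=z\sqrt r\leq2\delta s .
\]
For small $s$ they form a nonempty compact subset of the above neighbourhood. The minimum of $\varphi$ on it must be attained where $\lambda=-s$. This proves \eqref{eq:tangent}.

\smallskip\noindent{\em 3. Construction of the ray.} Let $\rho_0\in S\cap\cG_0$. In a fixed compact coordinate neighbourhood of $\rho_0$, consider the curves $\gamma:[-s_1,0]\to\{z\geq0\}$ with a fixed, large Lipschitz constant such that
\begin{itemize}
\item $\gamma(0)=\rho_0$, $\gamma(-s_1)\in S$, and $\gamma$ stays within $\delta$ of $S$;
\item $|(\dot y,\dot\eta)+H_r|\leq5\delta$ almost everywhere;
\item $\gamma$ is an orbit of the broken flow wherever its distance from $\cG_0$ exceeds $\delta$.
\end{itemize}
Such a curve can be prolonged as long as its endpoint is interior to the neighbourhood. If the endpoint is not in $\cG_0$, we append an orbit, by step 1. Otherwise we append a short straight segment, by \eqref{eq:tangent}. The conditions also pass to the closure of an increasing union, since $S$ is closed. By Zorn's lemma there is such a curve on an interval $[-s_0,0]$, with $s_0>0$ independent of $\delta$. As $\delta\to0$, a subsequence converges uniformly to a curve in $S$ which satisfies Definition~\ref{def:ray}.

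Thus a ray in $S$ can be prolonged past any endpoint outside $WF(f)$. If $t$ is bounded along a maximal such ray, then the ray remains in a compact subset of $\cN$ and has an endpoint in $S$, see Section~\ref{sec:geo}. This endpoint must lie in $WF(f)$.
\end{proof}

To translate this result into a statement on kernels, let $U=U_0\times U_1$ be a compact product neighbourhood in a chart of $T^*\Mo$. A \textbf{packet} in $U$ is a family $f_h=\chi(x)e^{il_h\cdot x/h}$, where $\chi$ is a real test function supported in $U_0$ and $h\mapsto l_h\in U_1$ is arbitrary. It obeys $WF(f)\subseteq U$. The Fourier characterization of wavefront sets takes the following form.
\begin{itemize}
\item Let $K\in\mathcal D'(\Mo\times\Mo)$ and $(k,k')\neq0$. Then $(x,k;x',-k')\notin WF(K)$ if and only if $K(\bar f_h,f'_h)=O(h^\infty)$ for all packets $f$, $f'$ in some neighbourhoods of $(x,k)$ and $(x',k')$.
\item Let $U$ avoid the zero section. If $U\cap WF_b(\Phi)=\emptyset$, then $\int\bar f_h\Phi_h=O(h^\infty)$ for all packets in $U$. Conversely, this decay implies that $WF_b(\Phi)$ avoids the interior of $U$.
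\end{itemize}

\begin{corollary}[Wavefront set of the causal propagator]\label{cor:G}
One has $WF(G)\subseteq\cC$. Each $(x',k')\in\cN$ over $\Mo$ lies on a complete ray $\gamma$ such that $(x,k;x',-k')\in WF(G)$ for all points $(x,k)$ of $\gamma$ over $\Mo$. If rays do not branch, then $WF(G)=\cC$.
\end{corollary}

\begin{proof}
Let $(x,k;x',-k')\notin\cC$ with $(k,k')\neq0$. By antisymmetry we may assume $k\neq0$. As $\cC$ is closed, there are neighbourhoods $U$ of $(x,k)$, avoiding the zero section, and $U'$ of $(x',k')$ such that no ray meets both. Let $f'$ be a packet in $U'$, and suppose that $\rho\in U\cap WF_b(Gf')$. Then $\rho\in\cN$, hence $\rho\notin U'$. Moreover $\rho\in WF_b(G^\pm f')$ for one of the signs, say $+$. By Theorem~\ref{th:prop}, a ray in $WF_b(G^+f')$ runs from $\rho$ either to $WF(f')\subseteq U'$ or to arbitrarily early times. The former contradicts the choice of $U$ and $U'$, and the latter contradicts the support property of $G^+$. Hence $G(\bar f_h,f_h')=O(h^\infty)$ for every packet $f$ in $U$, which proves the inclusion.

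Now let $(x',k')\in\cN$ and let $U_n'$ be neighbourhoods shrinking to it. By \eqref{eq:diag} there are packets $f^{(n)}$ in $U'_n$ such that $WF_b(Gf^{(n)})$ meets $U_n'$. Theorem~\ref{th:prop} provides complete rays $\gamma_n\subseteq WF_b(Gf^{(n)})$ which meet $U'_n$. A subsequence converges to a complete ray $\gamma$ through $(x',k')$. Let $(x,k)\in\gamma$ with $x\in\Mo$. If $(x,k;x',-k')\notin WF(G)$, then for all large $n$ the set $WF_b(Gf^{(n)})$ avoids a fixed neighbourhood of $(x,k)$. This contradicts $\gamma_n\to\gamma$.

If rays do not branch, every ray through $(x',k')$ is part of $\gamma$. The last claim follows.
\end{proof}

\subsection{Hadamard states}\label{sec:had}

The on-shell algebra of observables is the unital $*$-algebra generated by symbols $F_f$, linear in $f\in L^2_{\rm c}(M)$, with the relations
\[
F_f^*=F_{\bar f},\qquad[F_f,F_{f'}]=iG(f,f')1,\qquad F_{Pv}=0\quad\text{for }v\in H^1_{\rm c}\text{ with }Pv\in L^2 .
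\]
As in \cite{DF}, the generators may reach the boundary. We consider states whose two-point function $\omega_2(f,f')=\omega(F_fF_{f'})$ restricts to a distribution on $\Mo\times\Mo$. It obeys
\begin{equation}\label{eq:state}
\omega_2(\bar f,f)\geq0,\qquad\omega_2(f,f')-\omega_2(f',f)=iG(f,f').
\end{equation}

\begin{definition}\label{def:had}
A state is \textbf{Hadamard} if $(x,k;x,-k)\in WF(\omega_2)$ implies $k\triangleright0$.
\end{definition}

This condition involves only the diagonal of the interior. It holds whenever $\omega_2$ has Radzikowski's wavefront set near each point of that diagonal. Thus it covers the Hadamard states in the sense of \cite{DF} and of \cite{Wro,GW}. It also covers every ground state on a static background: there $k$ is null because $\omega_2$ is a bisolution, and future directed by the spectrum condition.

\begin{theorem}[Wavefront set of the two-point function]\label{th:WF}
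Let $(M,g)$ be a globally hyperbolic, asymptotically AdS spacetime, let $\nu\geq0$, and fix any boundary condition as in Definition~\ref{def:bc}. For every Hadamard state,
\begin{equation}\label{eq:WF}
WF(\omega_2)\subseteq\{(x,k;x',-k')\;:\;(x,k)\sim(x',k'),\ k\triangleright0\}.
\end{equation}
Each $(x',k')$ with $x'\in\Mo$ and $k'\triangleright0$ lies on a complete ray $\gamma$ such that $(x,k;x',-k')\in WF(\omega_2)$ for all points $(x,k)$ of $\gamma$ over $\Mo$. Equality holds in \eqref{eq:WF} if rays do not branch, hence in all cases listed in Remark~\ref{rem:branch}.
\end{theorem}

\begin{proof}
We use positivity as in \cite{Rad2,SVW}. If $k\neq0$ does not satisfy $k\triangleright0$, then $\omega_2(\bar f_h,f_h)=O(h^\infty)$ for all packets near $(x,k)$. For any other packet, $\omega_2(\bar f_h',f_h')$ is polynomially bounded. By the Cauchy-Schwarz inequality, at a point $(x,k;x',-k')$ of $WF(\omega_2)$ each of $k$ and $k'$ is therefore either zero or null and future directed.

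It follows that the wavefront sets of $\omega_2$ and of its transpose are disjoint. By \eqref{eq:state} their union is $WF(G)$. No point of $WF(G)$ has $k=0$, by Corollary~\ref{cor:G}. Hence $WF(\omega_2)=WF(G)\cap\{k\triangleright0\}$, and all claims follow from the same corollary.
\end{proof}

We show next that the theorem is never empty. For $\nu>0$ and compact $\Sigma$, Hadamard states were constructed in \cite{Wro,GW}. Like these works, we use the deformation argument of Fulling, Narcowich and Wald \cite{FNW}.

\begin{proposition}\label{prop:exist}
Quasifree Hadamard states exist for every spacetime, mass and boundary condition in Theorem~\ref{th:WF}.
\end{proposition}

\begin{proof}
{\em 1.} Choose a complete metric $g_*$ on $\Sigma$ with $g_*\geq g_t$ for $t\in[-2,0]$. Let $g'_t$ be a convex interpolation between $g_*$, for $t\leq-2$, and $g_t$, for $t\geq-1$. The slices remain Cauchy surfaces for $-\dd t^2+g_t'$. Choose a potential of the form \eqref{eq:V} and a boundary condition for this metric which agree with the given ones for $t\geq0$ and are independent of $t$ for $t\leq-3$. Primes will refer to these data.

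After adding a smooth function to the potential we may assume $W'\geq1$ for $t\leq-3$. In that region $P'=-\partial_t^2-L$, where $L\geq1$ is the self-adjoint operator defined by the closure of the spatial form on compactly supported functions. By uniqueness, $G'$ has there the kernel $-L^{-1/2}\sin((t-t')L^{1/2})$. The operator
\[
(\Lambda f)(t)=\tfrac12\int L^{-1/2}e^{-i(t-t')L^{1/2}}f(t')\,\dd t'
\]
is of positive type, maps $L^2_{\rm c}$ continuously to solutions in $H^1_{\rm loc}$, and obeys $\Lambda-\Lambda^{\mathrm T}=iG'$ in the static region.

\smallskip\noindent{\em 2.} Let $\chi(t)$ pass from $0$ to $1$ within a compact subinterval of $(0,1)$, and put $\Pi f=P(\chi Gf)\in L^2_{\rm c}$. Then $f-\Pi f=Pv$, where $v=G^+f-\chi Gf\in H^1_{\rm c}$. Consequently $G\Pi f=Gf$, and $\int(\Pi f)\Phi=\int f\Phi$ for every solution of $P\Phi=0$. Define $\Pi'$ in the same way for $P'$, with a transition in $(-5,-4)$, and set
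\[
\omega_2(f,f')\doteq\int(\Pi'\Pi f)\,\Lambda(\Pi'\Pi f'),
\]
where the integral refers to the static metric. Since $G=G'$ in $\{t>0\}$, this form obeys \eqref{eq:state}. It vanishes when one argument is $Pv$, because $GPv=0$. Hence it defines a quasifree state.

\smallskip\noindent{\em 3.} Let $f$ be any packet. The solution $\Psi=\Lambda\Pi'\Pi f$ on $\{t<-3\}$ extends to the global solution $\Phi'=(1-\chi')\Psi+G'^+[P',\chi']\Psi$ of $P'\Phi'=0$. Here $\chi'$ is the cutoff defining $\Pi'$, and $G'^+$ is extended to sources supported in a bounded time interval by means of its support property. In the same way, the restriction of $\Phi'$ to $\{t>0\}$ extends to a global solution of $P\Phi=0$. Both families are tempered, and $\omega_2(\bar f_h,f_h)=\int\bar f_h\Phi_h$ by step 2.

For $t<-3$, $\Phi'$ is a superposition of modes $e^{-it\lambda}$ with $\lambda\geq1$. Thus $k(\partial_t)\leq0$ on $WF_b(\Phi')$ in this region. This holds over the boundary too, where $t$ can be taken as one of the coordinates $y$. Theorem~\ref{th:prop} now gives $k\triangleright0$ on all of $WF_b(\Phi')$, and then on all of $WF_b(\Phi)$. Hence $\omega_2(\bar f_h,f_h)=O(h^\infty)$ for packets near any nonzero covector which does not satisfy $k\triangleright0$.
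\end{proof}

\begin{remark}
In $\PAdS_{d+1}$ the rays are straight null lines, reflected at most once at $z=0$, and they do not branch. Theorem~\ref{th:WF} then gives the formula of \cite{DF} for every Hadamard state, every $\nu\geq0$ and every admissible $\alpha$. By Proposition~\ref{prop:exist}, such states exist also when there are bound states. The proof does not use the closed expression of \cite{DF16,DF} for mixed boundary conditions, which was questioned in \cite{Pit}.
\end{remark}

\begin{remark}
The following example shows that \eqref{eq:WF} is strictly stronger than the bound obtained from \cite{Vasy,GW}. Let $M=\bR\times\{\mathbf x\in\bR^d:|\mathbf x|\geq1\}$, let $\hg$ be the Minkowski metric and let $\Omega=|\mathbf x|-1$. All glancing points are diffractive, so rays are straight lines with at most one reflection. None joins $\mathbf x$ to $-\mathbf x$, since the segment crosses the ball and no tangent plane has both points on its outer side. Hence every Hadamard two-point function is smooth near $((t,\mathbf x),(t',-\mathbf x))$, for all $t$, $t'$ and $|\mathbf x|>1$. For a suitable value of $t-t'$, however, these points are joined by a creeping curve, which the earlier propagation theorems allow.
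\end{remark}

\section{Conclusions}

We have shown that a conformal AdS boundary propagates $C^\infty$ singularities along the same rays as an ordinary timelike boundary, for all $\nu\geq0$ and all Dirichlet and Robin conditions. Two questions remain open here.

The first concerns branching, which can occur at contacts of infinite order, as an example of Taylor shows \cite[\S24.3]{Hor}. In that situation Theorem~\ref{th:WF} says that at least one branch is singular and that nothing outside the branches is. We have not decided whether every branch is singular, and we do not know the answer even for the wave equation with smooth coefficients and Dirichlet conditions.

The second concerns finer information at the boundary. Unlike \cite{Vasy,GW}, we have not kept track of Sobolev orders or allowed singular sources on $\partial M$. A diffraction theorem with these features would give the corresponding description of the two-point functions induced on the conformal boundary.

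\end{document}
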